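# Distance bounds for graphs with decaying Bakry-Émery curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph whose Bakry-Émery curvature is uniformly positive outside a set $W$ is known to lie, under mild assumptions, within bounded distance of $W$. We remove the uniformity and determine how fast the curvature may decay with the distance $r$ to $W$. In infinite dimension and for bounded degree, a non-increasing positive lower bound suffices precisely if it is not summable. In dimension $N<\infty$, the lower bound $\kappa/r^2$ suffices if $\kappa>N/4$. If the resistance metric has finite jump size, it suffices if $\kappa>(N-1)/4$, which is optimal for every $N\ge2$. Nothing is assumed about the curvature on $W$. We also find the optimal diameter bound in terms of the cardinality of $W$.

## 1 Introduction

The compactness statement of the Bonnet-Myers theorem does not need a uniform curvature bound. By work of Calabi [Ca] and of Cheeger, Gromov and Taylor [CGT], a complete $N$-dimensional manifold is compact if its Ricci curvature is at least $\kappa/r^2$ at large distance $r$ from a point, for some $\kappa>(N-1)/4$. This constant cannot be lowered, see [HP].

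For graphs, Bonnet-Myers theorems under the Bakry-Émery condition $CD(K,N)$ were proved in [LMP]. Liu, Münch, Peyerimhoff and Rose [LMPR] allowed an exceptional set, and Münch [Mü] found the sharp form of their infinite-dimensional estimate. In the notation of Section 2, these results read as follows.

**Theorem 1.1** ([LMPR], [Mü]). *Let $K>0$ and suppose that $CD(K,N)$ holds outside a non-empty set $W$.*

1. *If $N<\infty$, $G$ is complete, $\inf m>0$, and $CD(-K_0,N)$ holds on $W$ for some $K_0>0$, then every intrinsic metric $\rho$ satisfies*
$$\rho(\cdot,W)\le R_\rho+18.2\,e^{2K_0/K}\sqrt{N/(K+K_0)}.$$
2. *If $N=\infty$ and $\operatorname{Deg}\le D$, then $d(\cdot,W)\le 2D/K+1$.*

Münch and Rose [MR] bound the diameter under a Kato condition, which again compares the curvature to a positive constant. Decaying lower bounds have been treated for Ollivier curvature. Münch and Wojciechowski [MW] show that a graph of bounded degree is finite if its sphere curvatures have divergent sum, and they ask why this rate differs from the quadratic rate on manifolds.

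We extend Theorem 1.1 to curvature tending to zero away from $W$. For Bakry-Émery curvature both rates occur, and the dimension decides between them. For $N=\infty$ the threshold is summability. For $N<\infty$ it is quadratic, and under a mild condition on the edges its constant is the Riemannian one.

As in [LMPR], we take an almost extremal function of bounded gradient and improve it. As in [Mü], truncation makes the curvature on $W$ invisible. The new tool is a truncated resolvent whose time parameter varies from vertex to vertex. This parameter plays the role of the squared test function in the index form. To pass from $N$ to $N-1$, we compare the gradient of a function with a function of its values, an idea familiar for diffusions from [BQ]. After stating the main result, we treat infinite dimension, then finite dimension, and finally sharpness.

## 2 Setting and main result

Throughout, $G=(V,w,m)$ is a connected, locally finite graph with symmetric edge weights $w$ and positive vertex measure $m$. We put $q_{xy}=w_{xy}/m(x)$ and $\operatorname{Deg}(x)=\sum_yq_{xy}$. For an edge $x\sim y$ we write $\nabla f=f(y)-f(x)$ and call $|\nabla f|$ a *jump* of $f$. Let
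$$\Delta f(x)=\sum_yq_{xy}\nabla f,\qquad \Gamma(f,g)(x)=\frac12\sum_yq_{xy}\nabla f\,\nabla g,$$
and let $\Gamma f=\Gamma(f,f)$ and $\Gamma_2f=\frac12\Delta\Gamma f-\Gamma(f,\Delta f)$. The graph distance is $d$. Closed tubular neighborhoods with respect to $d$ and to a metric $\rho$ are denoted by $T_R$ and $T^\rho_R$.

**Definition 2.1.**

(i) The condition $CD(K,N,x)$ holds if $\Gamma_2f(x)\ge K\,\Gamma f(x)+\frac1N(\Delta f)^2(x)$ for all $f$.

(ii) A metric $\rho$ is *intrinsic* if $\Gamma\rho(x,\cdot)\le1$ for all $x$. The *resistance metric* is $\sigma(x,y)=\sup\{f(y)-f(x):\Gamma f\le1\}$. The *jump sizes* are $R_\rho=\sup_{x\sim y}\rho(x,y)$ and $R_\sigma=\sup_{x\sim y}\sigma(x,y)$.

(iii) $G$ is *complete* if there are finitely supported functions $\chi_n$ increasing to $1$ with $\Gamma\chi_n\le1/n$.

An intrinsic metric satisfies $\frac12\sum_yq_{xy}\rho(x,y)^2\le1$, and hence $\Gamma\rho(\cdot,W)\le1$ for every non-empty $W$. The map $f\mapsto\sqrt{\Gamma f(x)}$ is a seminorm, and composition with a $1$-Lipschitz function does not increase it. We also use the elementary estimates
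$$\begin{gathered}|\Delta f|\le\sqrt{2\operatorname{Deg}\cdot\Gamma f},\qquad |\Delta\psi(f)-\psi'(f)\Delta f|\le\|\psi''\|_\infty\Gamma f,\\ \sqrt{\Gamma(fg)}\le|f|\sqrt{\Gamma g}+\|g\|_\infty\sqrt{\Gamma f}.\end{gathered}\tag{1}$$

**Remark 2.2.** (i) An *$\varepsilon$-cutoff* for a finite set $S$ is a finitely supported $\chi:V\to[0,1]$ with $\chi=1$ on $S$, $\Gamma\chi\le\varepsilon^2$, and jumps at most $\varepsilon$. Such cutoffs exist on complete graphs. Truncating $2\chi_n$ to $[0,1]$ gives all properties except the last. To obtain the last, average at least $1/\varepsilon$ such functions, each equal to $1$ on the $1$-neighborhood of the support of the preceding one. At most one of them varies along any given edge.

(ii) Multiplying $w$ by $a^2$ multiplies curvature bounds by $a^2$, divides $\sigma$ by $a$, and makes $\rho/a$ intrinsic. We call this *rescaling*.

**Theorem 2.3.** *Let $\emptyset\ne W\subset V$.*

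(i) *Suppose that $\operatorname{Deg}\le D$ outside $W$, and that $CD(k_n,\infty,x)$ holds whenever $d(x,W)=n\ge1$, where $k_n\ge0$. Then, for all $x\in V$,*
$$\sum_{n=2}^{d(x,W)}\min\{k_{n-1},k_n\}\le2D.$$

(ii) *Suppose that $W$ is finite, and that $\operatorname{Deg}\le D$ and $CD(K,\infty)$ hold outside $W$, where $K>0$. Then*
$$\operatorname{diam}_d(G)\le(|W|+1)\big(\lfloor2D/K\rfloor+2\big)-2.$$

*Now let $G$ be complete, $\rho$ intrinsic, $1\le N<\infty$ and $\kappa,r_0>0$. Suppose that*
$$CD\big(\kappa\,\rho(x,W)^{-2},N,x\big)\quad\text{holds whenever }\rho(x,W)\ge r_0.\tag{2}$$

(iii) *If $\kappa>N/4$ and $R_\rho\le r_0$, then $V\subset T^\rho_R(W)$ with*
$$R=r_0\exp\Big(\frac{C(N)}{\min\{1,\kappa-N/4\}}\Big).$$

(iv) *If $\kappa>(N-1)/4$ and $R_\sigma\le r_0$, then $V\subset T^\rho_R(W)$ with $R=C(N,\kappa)\,r_0$.*

For constant $k_n$, part (i) gives Theorem 1.1(2). Covering $V$ by balls, that theorem bounds the diameter by $|W|(2\lfloor2D/K\rfloor+3)-1$. Part (ii) improves this by a factor tending to $2$ for large $|W|$ and $D/K$.

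The hypotheses of Theorem 1.1(1), with $R_\rho<\infty$, imply those of (iii) for a suitable $r_0$. Parts (iii) and (iv) need no bound on the degree, on the vertex measure, or on the curvature near $W$. Part (iv) follows from a comparison theorem for general decay profiles, Theorem 4.4. The condition $R_\sigma<\infty$ holds whenever $\inf_{x\sim y}q_{xy}>0$.

Section 5 shows that (i) is sharp up to an additive term $2k_1$ for non-increasing $k_n$, that (ii) is attained, and that (iv) fails at $\kappa=(N-1)/4$ for every $N\ge2$. We have not optimized the radii in (iii) and (iv), and we do not know whether (iv) holds with $R_\rho$ in place of $R_\sigma$.

## 3 CD conditions and extremal functions

Parts (i) and (ii) follow from an estimate for the region between two sets.

**Proposition 3.1.** *Let $A,B\subset V$ be disjoint and non-empty. Let $U$ be the set of vertices $x$ for which $T_1(\{x\})$ is contained neither in $A$ nor in $B$. Suppose that $\operatorname{Deg}(x)\le D$ and $CD(K(x),\infty,x)$ hold for $x\in U$, where $K:U\to[0,\infty)$ is bounded. If a function $\varphi$ satisfies*
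$$\Gamma\varphi\le K^2\text{ on }U,\qquad\varphi\le0\text{ on }A,\qquad\varphi\ge\Lambda\text{ on }B,$$
*then $\Lambda\le2\sqrt{2D}$.*

*Proof.* Let $\mathcal F$ consist of the bounded functions $f\ge0$ with $\Gamma f\le1$, $f=0$ on $A$ and $f=\sup f$ on $B$. By connectedness, $L=\sup_{f\in\mathcal F}\sup f$ is finite.

Let $f\in\mathcal F$. Since $\Delta f=0$ outside $U$, we have $|\Delta f|\le\sqrt{2D}$ everywhere, and so $\Gamma\Delta f\le4D^2$ on $U$. Put $g=f+t(\Delta f+\varphi)$. For small $t>0$, the curvature condition gives on $U$
$$\begin{aligned}\Gamma g&\le\Gamma f+t\big(\Delta\Gamma f-2K\Gamma f+2K\sqrt{\Gamma f}\big)+Ct^2\\&\le\Gamma f+t(D+2\sup K)(1-\Gamma f)+Ct^2\le1+Ct^2.\end{aligned}$$
Neither $C$ nor the range of $t$ depends on $f$.

We have $g\le\alpha:=t\sqrt{2D}$ on $A$ and $g\ge\alpha':=\sup f+t\Lambda-t\sqrt{2D}$ on $B$. If $\alpha<\alpha'$, truncate $g$ to $[\alpha,\alpha']$. The result has vanishing gradient outside $U$. After subtracting $\alpha$ and dividing by $1+Ct^2$, it belongs to $\mathcal F$. Thus $\alpha'-\alpha\le L(1+Ct^2)$ in any case. Taking the supremum over $f$ gives $t(\Lambda-2\sqrt{2D})\le CLt^2$, and we let $t\to0$. ∎

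*Proof of Theorem 2.3 (i) and (ii).* For (i), let $R=d(x,W)\ge2$. Apply Proposition 3.1 with $A=T_1(W)$, $B=\{d(\cdot,W)\ge R\}$ and
$$\varphi(z)=\sqrt{2/D}\sum_{n=2}^{d(z,W)}\min\{k_{n-1},k_n\}.$$
Here $U\subset\{1\le d(\cdot,W)\le R\}$, and $\Gamma\varphi(z)\le k_n^2$ if $d(z,W)=n\ge1$. This proves (i).

For (ii), let $n=\lfloor2D/K\rfloor$. By (i), $d(\cdot,W)\le n+1$. Consider any partition of $W$ into non-empty sets $W_1,W_2$, and put $A=T_1(W_1)$ and $B=T_1(W_2)$. If $A$ and $B$ are disjoint, then $U\cap W=\emptyset$, and the choice $\varphi=K\sqrt{2/D}\,d(\cdot,A)$ gives $d(A,B)\le n$. In either case, $d(W_1,W_2)\le n+2$.

Since the partition was arbitrary, any two points of $W$ are joined by a chain in $W$ with at most $|W|-1$ steps, each of length at most $n+2$. Hence $\operatorname{diam}_d(G)\le(|W|-1)(n+2)+2(n+1)$. ∎

## 4 CD conditions and resolvents

In this section $1\le N<\infty$. For a finite set $\Omega$, let $\overline\Omega=T_1(\Omega)$, and let $C_+(\Omega)$ be the set of non-negative functions vanishing outside $\Omega$.

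Given $u\in C_+(\Omega)$, $\tau:V\to(0,\infty)$ and $c>0$, there is a unique function $g$ with $g=c$ outside $\overline\Omega$ and
$$g=\max\{c,\;u+\tau\Delta g\}\tag{3}$$
on $\overline\Omega$. Indeed, (3) is equivalent to
$$g(x)=\max\Big\{c,\ \frac{u(x)+\tau(x)\sum_yq_{xy}g(y)}{1+\tau(x)\operatorname{Deg}(x)}\Big\},$$
and the right side is a strict contraction in the maximum norm. We call $g$ the *truncated resolvent* of $u$. Evaluating (3) at a maximum shows that $c\le g\le\max\{c,\max u\}$.

**Lemma 4.1.** *Let $\tilde u\in C_+(\Omega)$ and $\psi\in c+C_+(\Omega)$. Suppose that at each vertex of $\overline\Omega$ at least one of the inequalities*
$$\text{(a) }\ \psi\ge|u-\tilde u|+\tau|\Delta\tilde u|+\tau\Delta\psi,\qquad\text{(b) }\ \psi\ge|g-\tilde u|$$
*holds. Then $|g-\tilde u|\le\psi$ on $V$. In particular, $g-c\in C_+(\Omega)$, equation (3) holds on all of $V$, and $\Gamma g=0$ outside $\overline\Omega$.*

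*Proof.* If $g-\tilde u-\psi$ is positive somewhere, it attains a positive maximum in $\overline\Omega$. There (b) fails, $g>c$, and $\Delta g\le\Delta\tilde u+\Delta\psi$. Then (a) gives $g-\tilde u=u-\tilde u+\tau\Delta g\le\psi$, a contradiction. The same argument applies to $\tilde u-\psi-g$, using $g\ge u+\tau\Delta g$. Outside $\Omega$ we obtain $c\le g\le\psi=c$, and the remaining claims follow. ∎

The next lemma replaces the gradient estimate for the heat semigroup.

**Lemma 4.2.** *Suppose that (3) holds on $V$ and that $CD(K,N,x)$ holds. Put $\varepsilon_{xy}=\tau(x)/\tau(y)-1$ and*
$$\gamma=\max_{y\sim x}|\varepsilon_{xy}|,\qquad\beta=\Big(\frac12\sum_yq_{xy}\varepsilon_{xy}^2\Big)^{1/2}.$$
*Then, at $x$,*
$$\tau\Delta\Gamma g\ge(1-\gamma^2+2\tau K)\Gamma g-\Gamma u+2\tau\Big(\frac{(\Delta g)^2}N-\beta|\Delta g|\sqrt{\Gamma g}\Big).\tag{4}$$
*In particular, if $\Gamma g$ is maximal at $x$, then*
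$$\Big(1-\gamma^2+2\tau K-\frac N2\tau\beta^2\Big)\Gamma g(x)\le\Gamma u(x).\tag{5}$$

*Proof.* Let $v=\Delta g$, $e=g-u$ and $\xi=e-\tau v$. By (3), the functions $\xi$ and $g-c$ are non-negative and their product vanishes. Hence $\nabla g\,\nabla\xi\le0$ on every edge. Moreover,
$$\tau(x)\nabla v=(1+\varepsilon_{xy})\nabla(\tau v)+\varepsilon_{xy}\tau(x)v(x).$$
Since $1+\varepsilon_{xy}>0$, we get
$$2\tau(x)\nabla g\,\nabla v\ge2(1+\varepsilon_{xy})\nabla g\,\nabla e+2\varepsilon_{xy}\tau(x)v(x)\nabla g.$$
Now use
$$2\nabla g\,\nabla e=(\nabla g)^2-(\nabla u)^2+(\nabla e)^2,\qquad 2\varepsilon_{xy}\nabla g\,\nabla e\ge-\gamma^2(\nabla g)^2-(\nabla e)^2.$$
Summing with weights $q_{xy}/2$ and applying Cauchy-Schwarz yields
$$2\tau\Gamma(g,v)\ge(1-\gamma^2)\Gamma g-\Gamma u-2\tau\beta|v|\sqrt{\Gamma g}.$$
As $\Delta\Gamma g=2\Gamma_2g+2\Gamma(g,v)$, the curvature condition gives (4). Minimizing the right side of (4) over $|\Delta g|$ gives (5). ∎

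To construct barriers for Lemma 4.1, we need Laplacian bounds that do not involve the degree. The following is a local discrete counterpart of the cutoff functions of Cheeger and Colding [CC].

**Proposition 4.3.** *Let $\Omega$ be finite and suppose that $CD(0,N)$ holds on $\overline\Omega$. Let $f\in C_+(\Omega)$ with $\Gamma f\le1$, and let $\delta>0$. Then there is $\tilde f\in C_+(\Omega)$ with*
$$\Gamma\tilde f\le1,\qquad|\tilde f-f|\le\delta,\qquad|\Delta\tilde f|\le C_N/\delta,$$
*where $C_N$ depends only on $N$.*

*Proof.* We show that if $|\Delta f|\le M$, then there is $f^*\in C_+(\Omega)$ with
$$\Gamma f^*\le1,\qquad|f^*-f|\le C_N/M,\qquad|\Delta f^*|\le M/2.$$
This suffices. Indeed, $\Delta f$ has finite support, so we may start with $M=2^jC_N/\delta$ for some large $j$. After $j$ steps the total displacement is at most $\delta$.

Let $\tau=32N/M^2$ and $c=\tau M$. Let $g$ be the truncated resolvent of $f$, and put $f_1=g-c$. Lemma 4.1 with $\tilde u=f$ and $\psi=c$ shows that $|g-f|\le c$ and $f_1\in C_+(\Omega)$. Where $g>c$ we have $\tau\Delta g=g-f$, and where $g=c$ we have $0\le\tau\Delta g\le g-f$. Thus $|\Delta f_1|\le M$. By (4),
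$$(1-\tau\Delta)(1-\Gamma f_1)\ge64M^{-2}(\Delta f_1)^2\quad\text{on }\overline\Omega.$$
The maximum principle gives $\Gamma f_1\le1$. Since $16|t|\le1+64t^2$, we also obtain
$$|\Delta f_1|\le\frac M{16}(1-\tau\Delta)(2-\Gamma f_1)\quad\text{on }\overline\Omega.\tag{6}$$

Apply the same construction to $f_1$. It gives $f_2\in C_+(\Omega)$ with $\Gamma f_2\le1$ and $|\Delta f_2|\le M$, and the function $\omega=(f_2+c-f_1)/\tau$ satisfies $|\omega|\le M$. On $\{f_2>0\}$ we have
$$\omega=\Delta f_2,\qquad(1-\tau\Delta)\omega=\Delta f_1.$$
Let $a=(1024N+4)/M$ and
$$Z=\frac M{16}(3-\Gamma f_1)+Me^{-f_2/a}.$$
By (1), applied on $[0,\infty)$, we have $\tau\Delta e^{-f_2/a}\le\tau(M/a+a^{-2})\le1/16$. Together with (6), this gives $(1-\tau\Delta)Z\ge|\Delta f_1|$ on the finite set $\{f_2>0\}$. Outside this set, $Z\ge M\ge|\omega|$. So $|\omega|\le Z$ by the maximum principle. In particular, $|\Delta f_2|\le M/4$ wherever $f_2\ge3a$.

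Finally, let $\zeta$ be the $C^1$ function with $\zeta=0$ on $[0,3a]$, $\zeta''=1/a$ on $(3a,4a)$ and $\zeta'=1$ on $[4a,\infty)$. Then $f^*=\zeta(f_2)$ satisfies $\Gamma f^*\le1$ and $|f^*-f|\le4a+4c=:C_N/M$. By (1), $|\Delta f^*|\le M/4+1/a\le M/2$. ∎

We can now treat quadratic decay for arbitrary intrinsic metrics of finite jump size.

*Proof of Theorem 2.3 (iii).* Let $r=\rho(\cdot,W)$ and $\mu=\min\{1,\kappa-N/4\}$. Condition (2) is invariant under rescaling. We may therefore assume that $r_0=h:=\mu/(C_0N)\le1/4$, where $C_0$ is a large absolute constant. Let $x_0$ be a vertex with $r(x_0)=\Lambda^2$, where $\Lambda>1$. It suffices to show that $\mu\log\Lambda\le C(N)$.

Let $\mathcal F$ be the set of finitely supported $f\ge0$ with $\Gamma f\le1$ that vanish on $\{r\le2h\}$. By connectedness, $L=\sup_{\mathcal F}f(x_0)$ is finite. Fix $f\in\mathcal F$ with $f(x_0)\ge L-1$. Let $\chi$ be an $\varepsilon$-cutoff for $\{x_0\}$. In this proof, $o(1)$ refers to $\varepsilon\to0$ and is uniform on $V$. Define
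$$t(s)=\max\{1,\min\{s,\Lambda^2/s\}\},\qquad b(s)=\frac\mu{16}\log\max\{1,\min\{s,\Lambda\}\},$$
$$\tau=1-\chi+\chi\,t(r),\qquad u=f+\chi\,b(r).$$
Let $\Omega=(\operatorname{supp}f\cup\operatorname{supp}\chi)\cap\{r>2h\}$. Then $u$ and $\tau-1$ lie in $C_+(\Omega)$, and (2) applies on $\overline\Omega$.

*Step 1: the coefficients in (5).* Let $s=r(x)$. If $s<1/2$, then $\gamma=\beta=0$ and $\Gamma u(x)\le1$. If $s\ge1/2$, then
$$|\nabla\log\tau|\le\frac{|\nabla r|}{s-h}+\Lambda|\nabla\chi|.$$
Hence $\gamma\le Ch/s+o(1)$ and $\beta\le(1+Ch)/s+o(1)$ with an absolute constant $C$. As $1\le\tau\le\Lambda$, a sufficiently large $C_0$ gives
$$1-\gamma^2+\frac{2\tau\kappa}{s^2}-\frac N2\tau\beta^2\ge1+\frac{\mu\tau}{s^2}-o(1).\tag{7}$$
Next, $\sqrt{\Gamma b(r)}\le\mu/(8s)$ at $x$, and this gradient vanishes unless $s\le\Lambda+h$. In that range $\tau\ge\chi t(s)\ge\chi s/2$. So (1) gives $\sqrt{\Gamma u}\le1+\mu\tau/(4s^2)+o(1)$. Since $\tau\le4s^2$, we conclude that
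$$\Gamma u(x)\le1+\frac{\mu\tau}{s^2}+o(1).\tag{8}$$

*Step 2: the barrier.* For small $\varepsilon$, both $\Gamma u$ and $\Gamma\tau$ are at most $9$. Proposition 4.3 provides $\tilde u,\tilde\tau\in C_+(\Omega)$ and $C_1=C_1(N)$ with
$$|\tilde u-u|\le C_1,\qquad|\tilde\tau-(\tau-1)|\le C_1,\qquad|\Delta\tilde u|,\,|\Delta\tilde\tau|\le\tfrac12.$$
Let $c=2C_1+1$ and let $g$ be the truncated resolvent of $u$. The function $\psi=c+\tilde\tau$ is at least $C_1+\tau$, so it satisfies (a) of Lemma 4.1. Hence $g-c\in C_+(\Omega)$. Since $\tau(x_0)=1$, we also get
$$g(x_0)-c\ge u(x_0)-2C_1-2c\ge L+\frac\mu{16}\log\Lambda-1-2C_1-2c.$$

*Step 3: extremality.* Unless it vanishes identically, $\Gamma g$ attains its maximum in $\overline\Omega$. By (5) and Step 1, $\Gamma g\le1+o(1)$. The definition of $L$ therefore gives $g(x_0)-c\le L+o(1)$. Letting $\varepsilon\to0$ yields $\mu\log\Lambda\le16(1+2C_1+2c)$. ∎

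When the edges are short in the resistance metric, the Riemannian index form criterion holds with its exact constant. This will prove part (iv).

**Theorem 4.4.** *Let $k:[0,\infty)\to[0,\infty)$ be continuous and non-increasing, and let $\ell>0$. Suppose that some $\eta\in C_c^\infty((0,\ell))$ satisfies*
$$(N-1)\int\eta'^2<\int k\eta^2.\tag{9}$$
*Then there is $h=h(N,k,\ell)>0$ with the following property. Let $G$ be complete with $R_\sigma\le h$, let $\rho$ be intrinsic, and let $W\ne\emptyset$. If $CD(k(\rho(x,W)),N,x)$ holds for all $x\notin W$, then $\rho(\cdot,W)<\ell$.*

*Proof.* *Step 1: the one-dimensional data.* After mollifying $|\eta|$, we may assume $\eta\ge0$. For $\delta>0$ put
$$Y=\eta+\delta,\qquad P=k\eta^2-N\eta'^2-\eta^2Y''/Y.$$
Integration by parts gives
$$I:=\int P=\int\big(k\eta^2-(N-1)\eta'^2\big)-\int\Big(\frac{\delta\eta'}{\eta+\delta}\Big)^2.$$
The last integral tends to $0$ with $\delta$, because $\eta'=0$ wherever $\eta=0$. Fix $\delta$ such that $I>0$, and define
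$$Q(s)=\int_0^sP,\qquad\phi(s)=\int_0^sY,\qquad\Phi=Y^2\circ\phi^{-1}.$$
The function $\Phi\ge\delta^2$ is smooth and is constant outside a compact subset of $(0,\infty)$. It satisfies $\Phi''\circ\phi=2Y''/Y$.

Below, $C$ denotes constants depending only on these data, and $\lambda>0$ is small in terms of them. The symbol $o(1)$ refers to $h\to0$ with $\lambda$ fixed, uniformly over all graphs and vertices. We repeatedly use that $R_\sigma\le h$ implies
$$|\nabla f|\le h\,\|\Gamma f\|_\infty^{1/2}\quad\text{for all }f.\tag{10}$$

*Step 2: an almost extremal function.* Let $r=\rho(\cdot,W)$ and suppose that $r\ge\ell$ somewhere. Let $\mathcal F$ be the set of finitely supported $f\ge0$ with $\Gamma f\le1$ that vanish on $T_1(W)$. For a finite set $S$, take an $h/\ell^2$-cutoff $\chi_S$ for $S$ and put
$$f_S=\frac{\chi_S\,(\min\{r,\ell\}-h)_+}{1+h/\ell}.$$
Then $f_S\in\mathcal F$ and $f_S\le\ell$, and $f_S\ge\min\{r,\ell\}-2h$ on $S$.

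The function $x\mapsto\sup_{\mathcal F}f(x)$ vanishes on $W$, has jumps at most $h$, and is at least $\ell-2h$ somewhere. So there is a vertex $x_0$ with
$$L:=\sup_{\mathcal F}f(x_0)\in[\ell-2h,\ell].$$
Choose $f_0\in\mathcal F$ with $f_0\le\ell$ and $f_0(x_0)\ge L-h$. Let $\chi$ be an $h$-cutoff for $\{x_0\}$, let $S=\operatorname{supp}\chi$, and set
$$f=h\log\frac{e^{f_0/h}+e^{f_S/h}}2.$$
For $y\sim x$ we have $e^{\nabla f/h}=p\,e^{\nabla f_0/h}+(1-p)e^{\nabla f_S/h}$, where $p\in(0,1)$ depends only on $x$. The function $(\log t)^2$ is convex on $(0,e]$. By (10), it follows that
$$(\nabla f)^2\le p(\nabla f_0)^2+(1-p)(\nabla f_S)^2.$$
Therefore $f\in\mathcal F$, and
$$f\le\ell,\qquad f(x_0)\ge L-2h,\qquad f\ge\min\{r,\ell\}-3h\ \text{ on }\operatorname{supp}\chi.\tag{11}$$

*Step 3: the resolvent.* Let $\Omega=\operatorname{supp}f$. Since $\overline\Omega$ does not meet $W$, the condition $CD(0,N)$ holds on $\overline\Omega$. From now on, $\eta$, $\eta'$, $P$ and $Y''/Y$ are evaluated at $f$. For small $\lambda$, the function
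$$u=\phi\big(f+\lambda\chi Q(f)\big)$$
lies in $C_+(\Omega)$ and is at most $\phi(\ell+1)$. By (10) and the mean value theorem,
$$\Gamma u\le(1+2\lambda\chi P)\,\Phi(u)+C\lambda^2+o(1).\tag{12}$$

Fix a Lipschitz function $\theta\ge0$ on $[0,\ell]$ that vanishes near both endpoints and equals $\phi(\ell+1)+1$ on the support of $\eta$. Put $c=\lambda^2$. By Proposition 4.3, there are $\tilde u,\tilde\theta\in C_+(\Omega)$ within $c/2$ of $u$ and $\theta(f)$, respectively, with $|\Delta\tilde u|,|\Delta\tilde\theta|\le C_1/c$. Here $C_1\ge1$ depends only on the data of Step 1. Set
$$\tau_0=\frac{c^2}{4C_1},\qquad\tau=\tau_0+\lambda\chi\eta^2,$$
and let $g$ be the truncated resolvent of $u$.

We apply Lemma 4.1 with $\psi=c+\tilde\theta$. Where $\tau=\tau_0$, inequality (a) holds. Elsewhere $\psi\ge\phi(\ell+1)+1$, so (b) holds. Since $\theta(f(x_0))=0$ for small $h$, we obtain
$$g-c\in C_+(\Omega),\qquad|g(x_0)-u(x_0)|\le2\lambda^2.\tag{13}$$

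The jumps of $\tau$ are $o(1)$, we have $\tau\ge\tau_0$, and $\sqrt{\Gamma\tau}\le2\lambda\chi\eta|\eta'|+o(1)$. Moreover, (11) gives $r\le f+3h$ wherever $\chi\eta\ne0$. With $K=k(r)$, it follows that
$$\gamma=o(1),\qquad\tau\beta^2\le4\lambda\chi\eta'^2+o(1),\qquad\tau K\ge\lambda\chi\eta^2k(f)-o(1).\tag{14}$$
In particular, (5) gives $\Gamma g\le C$. By (10), the jumps of $g$ are at most $Ch$.

*Step 4: gradient comparison.* We claim that
$$H:=\Gamma g-\Phi(g)\le C\lambda^2+o(1).\tag{15}$$
Outside $\overline\Omega$ we have $H<0$. So we may work at a vertex of $\overline\Omega$ where $H$ is maximal. Put $z=\tau\Delta g$ there. Taylor's formula gives
$$\tau\Delta\Gamma g\le\tau\Delta\Phi(g)\le\Phi'(g)z+\tau\Phi''(g)\Gamma g+o(1).\tag{16}$$
We also have
$$\begin{gathered}\Phi(u)\le\Phi(g)-\Phi'(g)z+Cz^2,\\|\Phi(u)-\Phi(g)|+|\Phi''(u)-\Phi''(g)|\le C|z|.\end{gathered}\tag{17}$$
Indeed, if $g>c$, then $u=g-z$. If $g=c$, then $\Delta g\ge0$, so $0\le u\le c$, and $\Phi$ is constant near $[0,c]$.

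Now $\Phi''(u)$ differs from $2Y''/Y$ by at most $C\lambda$, and $\tau_0\le\lambda^2$. Using $2\lambda|z|\le\lambda^2+z^2$, we get from (12) and (17)
$$\begin{aligned}\Gamma u+\Phi'(g)z&\le(1+2\lambda\chi P)\Phi(g)+C(\lambda^2+z^2)+o(1),\\ \tau\Phi''(g)\Gamma g&\le2\lambda\chi\eta^2\frac{Y''}Y\Gamma g+C(\lambda^2+z^2).\end{aligned}$$
Combining these with (4), (14) and (16) yields
$$\begin{aligned}0\ge{}&H-2\lambda\chi P\,\Phi(g)+2\lambda\chi\eta^2\Big(k(f)-\frac{Y''}Y\Big)\Gamma g\\&+\Big(\frac2{N\tau}-C\Big)z^2-2\beta|z|\sqrt{\Gamma g}-C\lambda^2-o(1).\end{aligned}$$
Since $\tau\le C\lambda$, the two terms containing $z$ have sum at least
$$-\frac N2(1+C\lambda)\tau\beta^2\,\Gamma g\ge-2N\lambda\chi\eta'^2\,\Gamma g-C\lambda^2-o(1).$$
By the definition of $P$, we arrive at $(1+2\lambda\chi P)H\le C\lambda^2+o(1)$. This proves (15).

*Step 5: extremality.* The function $F=\phi^{-1}(g)-\phi^{-1}(c)$ lies in $C_+(\Omega)$. Since $(\phi^{-1})'=\Phi^{-1/2}$, estimate (15) gives
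$$\Gamma F\le\frac{\Gamma g}{\Phi(g)}+o(1)\le1+C\lambda^2+o(1).$$
As $L\le\ell$, the definition of $L$ implies $F(x_0)\le L+C\lambda^2+o(1)$. On the other hand, $\chi(x_0)=1$, and $Q(f(x_0))=I$ for small $h$. So (11) and (13) give
$$F(x_0)\ge L+\lambda I-C\lambda^2-o(1).$$
Thus $\lambda I\le C\lambda^2+o(1)$. Choosing first $\lambda$ and then $h$ small, independently of the graph, gives a contradiction. ∎

*Proof of Theorem 2.3 (iv).* Let $k(s)=\kappa/(1+s)^2$. For $\zeta\in C_c^\infty((0,\infty))$ and $\eta(s)=\sqrt{1+s}\;\zeta(\log(1+s))$, we have
$$\int\big(k\eta^2-(N-1)\eta'^2\big)=\Big(\kappa-\frac{N-1}4\Big)\int\zeta^2-(N-1)\int\zeta'^2.$$
This is positive for a sufficiently dilated $\zeta\ne0$. So (9) holds with some $\ell=\ell(N,\kappa)$.

Let $h\le1$ be given by Theorem 4.4, and rescale so that $r_0=h$. Put $W'=\{\rho(\cdot,W)\le1\}$. Then $\rho(\cdot,W)\le1+\rho(\cdot,W')$, so (2) implies $CD(k(\rho(x,W')),N,x)$ for $x\notin W'$. Theorem 4.4 gives $\rho(\cdot,W)\le1+\ell=(1+\ell)h^{-1}r_0$. ∎

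## 5 CD conditions on paths

The examples are weighted paths, whose curvature is studied in [HM]. On an interval of $\mathbb Z$, any positive rates $q_n^\pm=q_{n,n\pm1}$ along the edges arise from suitable $w$ and $m$. We set the rate of a missing edge to zero and write
$$q_n^\pm=\tfrac12(D_n\pm p_n),\qquad D_n=\operatorname{Deg}(n).$$

**Proposition 5.1.** *Let $2\le N\le\infty$. Then $CD(K,N,n)$ holds provided that, for each neighbor $n\pm1$ of $n$,*
$$2K\le D_{n\pm1}-D_n\pm2(p_n-p_{n\pm1})\mp\frac4Np_n.\tag{18}$$

*Proof.* Expanding the definition of $\Gamma_2$ gives the standard identity
$$4\Gamma_2f(x)=\sum_{y,z}q_{xy}q_{yz}\big(f(z)-2f(y)+f(x)\big)^2-\sum_yq_{xy}\big(\operatorname{Deg}(x)+\operatorname{Deg}(y)\big)(\nabla f)^2+2(\Delta f)^2(x).$$
Let $j_\pm=f(n\pm1)-f(n)$. Keeping only the terms with $z=x=n$ in the first sum, we get
$$4\Gamma_2f(n)\ge\sum_\pm q_n^\pm j_\pm^2\,(D_{n\pm1}-D_n\mp2p_{n\pm1})+2(\Delta f)^2(n).$$
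Subtract $\frac4N(\Delta f)^2(n)$. Since $2-4/N\ge0$, the claim follows from
$$(\Delta f)^2(n)=q_n^+q_n^-(j_++j_-)^2+p_n\big(q_n^+j_+^2-q_n^-j_-^2\big).\qquad∎$$

**Example 5.2** (sharpness of (i)). Let $k_1\ge k_2\ge\dots>0$ and put $k_0=k_1$. Let $R\in\{2,3,\dots\}\cup\{\infty\}$ satisfy
$$2k_1+\sum_{n=2}^Rk_n\le2D.$$
On the path with vertices $0\le n\le R$, take $W=\{0\}$, $D_n=D$, and $p_n=D-\sum_{j<n}k_j$ for $n<R$. If $R<\infty$, put $p_R=-D$. By (18), $CD(k_n,\infty,n)$ holds for all $n\ge1$. So (i) is sharp up to the term $2k_1$. In particular, $(k_n)$ forces bounded distance to $W$ on all graphs of bounded degree if and only if $\sum k_n=\infty$.

**Example 5.3** (equality in (ii)). Let $n,s\ge1$. The path $\{0,\dots,n\}$ with $D_i=n$ and $p_i=n-2i$ satisfies (18) with $K=2$ and $N=\infty$. Arrange $s+1$ copies in a row, and join consecutive copies through one new vertex each. Let $W$ consist of the $s$ new vertices. Give each new edge the rate $\varepsilon$ towards $W$ and the rate $2n+2$ away from $W$.

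Outside $W$, the degree is at most $D=n+\varepsilon$, and (18) holds with $K=2-C\varepsilon$ for an absolute constant $C$. For small $\varepsilon$ we have $\lfloor2D/K\rfloor=n$. The diameter is $(s+1)(n+2)-2$, which is the bound in (ii).

**Example 5.4** (sharpness of (iv)). Let $2\le N<\infty$ and $a(t)=t^{2/3}$. For $n\ge n_0$ put
$$D_n=2a(n),\qquad p_n=\frac N2a'(n),$$
where $n_0$ is so large that $q_n^\pm\ge1$. For $n>n_0$, the right side of (18) equals $-(N-1)a''(n)+O(n^{-7/3})$. Hence $CD(K_n,N,n)$ holds with
$$K_n=\frac{N-1}9\,n^{-4/3}\big(1-O(1/n)\big).$$

Extend the path to the left of $n_0$ by finitely many vertices whose rates are $1$, and let $W$ consist of its endpoint. Give the edge $\{n-1,n\}$ the length $\max\{n,n_0\}^{-1/3}$. The resulting path metric $\rho$ is intrinsic and has finite balls, so the graph is complete. Also $R_\sigma\le\sqrt2$.

If the extension is long enough, then $\rho(n,W)\ge\frac32n^{2/3}+1$ for all $n\ge n_0$. Consequently,
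$$K_n\ge\frac{N-1}{4\,\rho(n,W)^2}\quad\text{for all large }n,$$
although $\rho(\cdot,W)$ is unbounded. Thus, for $N\ge2$, the conclusion of (iv) holds for all such graphs if and only if $\kappa>(N-1)/4$.
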